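\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\ul}{\underline}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
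\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}

\title{Nonexistence of the fermionic Luttinger-Ward functional\\ on the physical domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Luttinger-Ward formalism assumes that, for a fixed interaction, the self-energy is a functional of the interacting Green's function. For classical Gibbs measures this is a theorem. For fermions, numerical work has found several bare propagators with the same Green's function, but the additional ones were unphysical, which suggests that the formalism can be saved by admitting only propagators that come from a Hamiltonian. We prove that it cannot. For the half-filled single-orbital Anderson impurity model, at every interaction strength $U$ and inverse temperature $\beta$ with $\beta|U|>2\pi/\sqrt3$, there are two baths with strictly positive spectral densities that give the same impurity Green's function at all frequencies, but different self-energies and different values of the Luttinger-Ward functional. This happens on an open set of symmetric Green's functions. The proof rests on a non-perturbative result for arbitrary impurity interactions at positive temperature: near a strictly positive analytic bath, the map from baths to Green's functions is, in real frequency, a compact perturbation of the identity. It follows that every null vector of the generalized susceptibility is a physical variation of the bath. We also show that the functional exists locally wherever there is no such null vector, and globally at high temperature.
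\end{abstract}

\section{Introduction}\label{sec:intro}

The Luttinger-Ward (LW) formalism \cite{LW} expresses the free energy and the self-energy of a many-body system through one functional $\Phi[G]$ of the interacting Green's function. The functional is supposed to depend on the interaction and on nothing else. Bold diagrammatic methods and the usual derivation of dynamical mean field theory (DMFT) \cite{GKKR} both rely on this. To define $\Phi$ non-perturbatively by a Legendre transformation \cite{Potthoff}, one must be able to recover the bare propagator $G_0$ from $G$. Lin and Lindsey \cite{LL} proved that this is possible for Gibbs measures, where the free energy is strictly concave. They also proved that for an impurity problem $\Phi$ depends only on the impurity block of $G$, and they pointed out that the fermionic case was unsettled.

The doubts about fermions go back to Kozik, Ferrero, and Georges \cite{KFG}, who found numerically a second $G_0$ reproducing the Green's function of the Hubbard atom or of an Anderson impurity. Gunnarsson et al.\ \cite{Gunnarsson} found many more for the atom, and tied the crossings of these branches to the divergences of the irreducible vertex discovered in \cite{S13}. See also \cite{S16,Chalupa,Thunstrom} for these divergences, \cite{Stan,RW} for algebraic toy models, and \cite{Essl} for recent consequences. Throughout this literature, one branch is physical and the others are not. The natural remedy is therefore to restrict the domain. Eder \cite{Eder} argued that the analytic properties of physical propagators remove the ambiguity, and Tarantino et al.\ \cite{Tarantino} proved that $G_0\mapsto G$ is one-to-one on the physical domain of the Hubbard atom. The same holds for any closed finite system whose Green's function is known on all orbitals, by Mermin's argument \cite{Mermin}.

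The functional used in DMFT, however, is that of an impurity coupled to an arbitrary bath, and only the impurity Green's function is given. Its existence comes down to the following question, which to our knowledge has remained open: \emph{among physical baths, does the Green's function of an impurity determine its bath?}

\subsection{Contributions}

Our main result, Theorem \ref{thm:main}, is that the answer is negative already for the Anderson model
\begin{equation}\label{eq:AIM}
H=U\big(n_\uparrow-\tfrac12\big)\big(n_\downarrow-\tfrac12\big)+\sum_{\sigma}\int\Big[\ep\,a_\sigma^*(\ep)a_\sigma(\ep)+\sqrt{\rho(\ep)}\,\big(c_\sigma^*a_\sigma(\ep)+a_\sigma^*(\ep)c_\sigma\big)\Big]\ud\ep .
\end{equation}
Whenever $\beta|U|>2\pi/\sqrt3$, two different positive, even, analytic, integrable densities $\rho$ produce exactly the same impurity Green's function. The self-energies differ, and so do the values of $\Phi$. Both systems are Hamiltonian and in thermal equilibrium, so neither can be discarded as unphysical. In particular, no summation of the bold series can give the correct self-energy for both.

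The difficulty is that positivity of $\rho$ is a condition in real frequency, and it is not an open condition on Matsubara data. A degeneracy seen at the Matsubara frequencies therefore gives no obvious information about physical baths. We overcome this with Theorem \ref{thm:local}, which holds for any number of orbitals, any interaction, and any positive temperature. It states that the real-frequency map from baths to Green's functions is a compact perturbation of the identity, so that its derivative has index zero. Since the susceptibility is symmetric, a null vector on the Matsubara axis gives a cokernel for this derivative. The index then forces a kernel, and the kernel consists of physical variations. A nondegenerate vertex divergence is thus a fold with \emph{both} sheets in the physical domain. Away from vertex divergences, the same theorem constructs the LW functional locally. For comparison, Theorem \ref{thm:highT} shows that it exists globally at high temperature.

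Our baths have Lorentzian tails. We do not obtain exact coincidence for finite baths, although Corollary \ref{cor:finite} rules out a continuous self-energy functional for them. We do not treat zero temperature, and we do not claim that the threshold $2\pi/\sqrt3$ is sharp.

\subsection{Outline}

Section \ref{sec:prelim} defines the models, the physical domain, and the susceptibility. Section \ref{sec:LW} develops the LW formalism for general impurities, given a compactness property of the self-energy. Section \ref{sec:AIM} proves nonexistence for the Anderson model. The compactness property needs most of the analysis, and its proof occupies section \ref{sec:proof}. Appendix \ref{app:facts} states the results that we quote, and Appendix \ref{app:lemmas} contains the proofs of two lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and quantities of interest}

We use Majorana operators, which treat normal and anomalous terms alike. The impurity consists of self-adjoint $\gamma_1,\dots,\gamma_m$, with $m$ even and $\{\gamma_j,\gamma_k\}=\delta_{jk}$. The interaction $\hat U$ is a self-adjoint even polynomial in the $\gamma_j$. Both $\hat U$ and $\beta\in(0,\infty)$ are fixed.

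\begin{defn}[Physical domain]
A pair $\theta=(h,\rho)$ is \emph{physical} if $h$ is a real antisymmetric $m\times m$ matrix and $\rho$ is a finite positive $m\times m$ matrix-valued measure on $\R$ with $\rho(-\mathrm d\ep)=\rho(\mathrm d\ep)^T$.
\end{defn}

The corresponding bath consists of self-adjoint fields $b_j(t)$, $t\in\R$, which anticommute with the $\gamma_k$ and satisfy
\[
\{b_j(t'),b_k(t)\}=\int e^{i(t-t')\ep}\rho_{jk}(\mathrm d\ep).
\]
Let $\fA$ be the $C^*$-algebra generated by the impurity and the bath, and put $b_j=b_j(0)$. The free dynamics $\alpha^0_t$ fixes the $\gamma_j$ and translates the $b_j(\cdot)$. Its equilibrium state $\varphi_0$ is the product of the normalized trace on the impurity and the quasi-free state with
\begin{equation}\label{eq:cov}
\varphi_0\big(b_j(t')b_k(t)\big)=\int e^{i(t-t')\ep}f(\ep)\,\rho_{jk}(\mathrm d\ep),\qquad f(\ep)=\frac1{1+e^{-\beta\ep}} .
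\end{equation}
The impurity model is obtained by adding to the Hamiltonian the bounded operator
\[
W=\frac i2\sum_{j,k}h_{jk}\gamma_j\gamma_k+\hat U+i\sum_j b_j\gamma_j .
\]
We write $\alpha_t$ for the perturbed dynamics, $\delta$ for its generator, $\varphi$ for the perturbed equilibrium state, and $Z$ for the partition function relative to the free one (see Fact \ref{fact:araki}).

For $\Re s>0$, the Green's function and the hybridization function are
\[
G_{jk}(s)=\int_0^\infty e^{-st}\varphi(\{\gamma_j,\alpha_t\gamma_k\})\ud t=\int\frac{A_{jk}(\mathrm d\ep)}{s-i\ep},\qquad \Delta(s)=\int\frac{\rho(\mathrm d\ep)}{s-i\ep},
\]
where $A$ is a positive matrix-valued measure of mass $I$. The frequency plane has been rotated, so that the Matsubara frequencies are the real points $s=\omega_n=(2n+1)\pi/\beta$, $n\ge0$. The Hermitian part of $G(s)$ is positive definite, and the self-energy is defined by the Dyson equation
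\begin{equation}\label{eq:dyson}
G(s)^{-1}=s+h+\Delta(s)+\Sigma(s).
\end{equation}
It vanishes when $\hat U=0$. We abbreviate
\[
G_n=G(\omega_n),\qquad \Sigma_n=\Sigma(\omega_n),\qquad \ul\theta_n=h+\Delta(\omega_n).
\]
The linear map $\theta\mapsto\ul\theta$ is injective, also on differences of physical pairs. Indeed, $h=\lim_n\ul\theta_n$, and by the Weierstrass theorem a bounded continuous function is determined by its Laplace transform at the points $\omega_n$. In the same way the sequence $G_n$ determines $G$.

The value of the LW functional at $\theta$ is defined by the usual formula for the free energy,
\begin{equation}\label{eq:Phi}
\Phi=\log Z+\sum_{n\ge0}\big(\log\det(\omega_nG_n)+\Tr[G_n\Sigma_n]\big).
\end{equation}
The summands are $O(n^{-2})$, because $A$ has a finite second moment and antisymmetric matrices are traceless. At this point $\Sigma$ and $\Phi$ are functions of $\theta$. The issue is whether they are functions of $G$.

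\subsection{Regular baths and the Anderson model}

For $a>0$, let $\cX_a$ be the real Banach space of pairs $(h,\rho)$ of the following kind. The matrix $h$ is real and antisymmetric. The matrix function $\rho$ is continuous on the strip $|\Im\ep|\le a$, holomorphic in its interior, and satisfies $\rho(\ep)^*=\rho(\ep)=\rho(-\ep)^T$ for real $\ep$. The norm is
\[
|h|+\sup_{|\Im\ep|\le a}(1+|\ep|^2)\,|\rho(\ep)| .
\]

\begin{defn}[Regular data]
A pair $\theta$ is \emph{regular} if it belongs to some $\cX_a$ and $\rho(\ep)\ge c(1+\ep^2)^{-1}I$ on $\R$ for some $c>0$.
\end{defn}

Regular pairs are physical, and they form an open subset of each $\cX_a$. Any finite sum of Lorentzians that is even in $\ep$ gives an example.

For the Anderson model, take $m=4$, $c_\uparrow=(\gamma_1+i\gamma_2)/\sqrt2$, and $c_\downarrow=(\gamma_3+i\gamma_4)/\sqrt2$, so that $\hat U=-U\gamma_1\gamma_2\gamma_3\gamma_4$. The Hamiltonian \eqref{eq:AIM} with even $\rho$ corresponds to $h=0$ and scalar $\rho$. We call such pairs \emph{symmetric} and denote by $\cX_a^{\rm sym}$ the closed subspace that they form. A symmetric model is invariant under $SO(4)$, so $G$ and $\Sigma$ are scalar as well. The conventional Green's function at the point $is$ is $-iG(s)$.

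\subsection{The generalized susceptibility}

Let $\cY$ be the Hilbert space of sequences $x=(x_n)_{n\ge0}$ of real $m\times m$ matrices with $\|x\|^2=\sum_n|x_n|^2/\omega_n^2<\infty$. It contains all bounded sequences, and $\theta\mapsto\ul\theta$ is bounded from $\cX_a$ to $\cY$. The next lemma collects standard facts about the bare expansion. It is proved in Appendix \ref{app:lemmas}.

\begin{lem}\label{lem:bare}
Let $\theta$ be physical and $G^0_n=(\omega_n+\ul\theta_n)^{-1}$.
\begin{enumerate}
\item[(i)] We have $Z=\Xi(G^0)\prod_n\det(I+\ul\theta_n/\omega_n)$, where $\Xi$ is the Wick expansion in powers of $\hat U$. The function $y\mapsto\Xi(G^0+y)$ is entire on $\ell^1$. For $\|y\|_1\le2\beta$, its term of order $k$ is at most $(C_m\beta\|\hat U\|)^k/k!$ in modulus.
\item[(ii)] The quantity $\cW=\log Z-\sum_n\Tr\ul\theta_n/\omega_n$ extends to an analytic function on a neighborhood of $\ul\theta$ in $\cY$. At physical points,
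\[
D\cW(x)=\sum_n\Tr[(G_n-\omega_n^{-1})x_n],\qquad G_n=G^0_n-G^0_nM_nG^0_n,
\]
where $M$ is the gradient of $\log\Xi$ for the pairing $\sum_n\Tr[M_ny_n]$.
\end{enumerate}
\end{lem}

Differentiating \eqref{eq:Phi} and using \eqref{eq:dyson} gives the characteristic relation of the LW formalism,
\begin{equation}\label{eq:dPhi}
\mathrm d\Phi=\sum_n\Tr[\Sigma_n\,\mathrm dG_n].
\end{equation}

\begin{defn}
The \emph{generalized susceptibility} at $\theta$ is the bounded symmetric bilinear form $\chi=D^2\cW$ on $\cY$. We say that $\theta$ is a \emph{vertex divergence} if $\ker\chi\ne\{0\}$.
\end{defn}

This is the usual susceptibility at zero transfer frequency. The name reflects the fact that the irreducible vertex involves $\chi^{-1}$.

\section{Luttinger-Ward formalism on the physical domain}\label{sec:LW}

In section \ref{sec:local} we describe the map $\theta\mapsto G$ near a regular pair. Section \ref{sec:fold} shows that it is two-to-one near a nondegenerate vertex divergence, and section \ref{sec:highT} treats high temperatures.

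\subsection{Local structure}\label{sec:local}

It is convenient to encode $G$ by the non-interacting model that reproduces it. Thus we let $F(\theta)$ be the pair $(\tilde h,\tilde\rho)$ for which $G(s)^{-1}=s+\tilde h+\tilde\Delta(s)$. In particular,
\begin{equation}\label{eq:GF}
G_n=\big(\omega_n+\ul{F(\theta)}_n\big)^{-1},
\end{equation}
and two models have the same Green's function exactly when they have the same value of $F$. For $x\in\cY$, define a bounded functional on $\cX_a$ by
\[
\Lambda_x(\zeta)=\sum_n\Tr[G_nx_nG_n\,\ul\zeta_n].
\]

\begin{thm}[Local structure]\label{thm:local}
Let $\theta$ be regular and let $a>0$ be sufficiently small. Then $F$ is a real-analytic map from a neighborhood of $\theta$ in $\cX_a$ into $\cX_a$, and $DF(\theta)$ is a compact perturbation of the identity. The map $\phi\mapsto\ul\phi$ is an isomorphism from $\ker DF(\theta)$ onto $\ker\chi$, and
\[
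\operatorname{ran}DF(\theta)=\bigcap_{x\in\ker\chi}\ker\Lambda_x .
\]
In particular, if $\theta$ is not a vertex divergence, then $F$ is a local diffeomorphism, and near $\theta$ both $\Sigma$ and $\Phi$ are functions of $G$, related by \eqref{eq:dPhi}.

For the Anderson model and symmetric $\theta$, the same holds with $\cX_a^{\rm sym}$ in place of $\cX_a$ and with $\chi$ restricted to scalar sequences.
\end{thm}

The analytic input is the following proposition, which is proved in section \ref{sec:proof}.

\begin{prop}[Compactness of the self-energy]\label{prop:compact}
Let $\theta$ be regular and let $a>0$ be sufficiently small. On a neighborhood of $\theta$ in $\cX_a$, the self-energy has the form
\[
\Sigma(s)=\Sigma_\infty+\int\frac{\rho_\Sigma(\ep)}{s-i\ep}\ud\ep ,
\]
where $(\Sigma_\infty,\rho_\Sigma)$ depends real-analytically on the data and stays in a compact subset of $\cX_a$.
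\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $F(\theta)=\theta+(\Sigma_\infty,\rho_\Sigma)$. The derivative of a compact map is compact, so $DF=DF(\theta)$ is Fredholm of index zero. Differentiating \eqref{eq:GF} and using Lemma \ref{lem:bare}(ii) gives
\begin{equation}\label{eq:key}
\chi(\ul\phi,x)=-\Lambda_x(DF\phi),\qquad \phi\in\cX_a,\ x\in\cY .
\end{equation}
If $DF\phi=0$, then $\ul\phi\in\ker\chi$. Hence $\dim\ker DF\le\dim\ker\chi$. Conversely, if $x\in\ker\chi$, then $\Lambda_x$ annihilates the range of $DF$, by \eqref{eq:key} and the symmetry of $\chi$.

The map $x\mapsto\Lambda_x$ is injective. To see this, let $k$ be any real matrix function in $C_c^\infty(0,\infty)$, and extend it by $k(-t)=k(t)^T$. Its Fourier transform defines $\zeta\in\cX_a$ with $\ul\zeta_n=\int_0^\infty e^{-\omega_nt}k(t)\ud t$. So $\Lambda_x=0$ implies $\sum_ne^{-\omega_nt}G_nx_nG_n=0$ for all $t>0$, and hence $x=0$. We conclude that
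\[
\dim\ker DF\le\dim\ker\chi\le\operatorname{codim}\operatorname{ran}DF=\dim\ker DF .
\]
Equality holds throughout, which proves the statements about the kernel and the range. The inverse function theorem gives the local diffeomorphism. In the symmetric case $F$ maps $\cX_a^{\rm sym}$ into itself, and the same argument applies with scalar $x$ and $k$.
\end{proof}

\subsection{Vertex divergences are physical folds}\label{sec:fold}

The following argument is the standard reduction to a fold in a Banach space \cite{AP}. What matters here is the space in which it takes place: all nearby points of $\cX_a$ are physical.

\begin{prop}[Fold]\label{prop:fold}
Let $\theta$ be regular and let $a>0$ be sufficiently small. Suppose that $\ker\chi=\R x$ and $D^3\cW(x,x,x)\ne0$. Then there is a nonempty open subset of $\cX_a$ whose points all have the form $F(\theta_1)=F(\theta_2)$, where $\theta_1,\theta_2$ are regular and
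\[
\Sigma[\theta_1]\ne\Sigma[\theta_2],\qquad \Phi[\theta_1]\ne\Phi[\theta_2].
\]
For the Anderson model, the same holds within the symmetric class.
\end{prop}

\begin{proof}
By Theorem \ref{thm:local}, $\ker DF=\R\phi$ with $\ul\phi=x$, and $\operatorname{ran}DF=\ker\Lambda_x$. Choose $\zeta$ with $\Lambda_x(\zeta)=1$ and a bounded linear functional $t$ with $t(\phi)=1$. For $\theta'$ near $\theta$, write
\[
F(\theta')-F(\theta)=v\,\zeta+y,\qquad v\in\R,\quad y\in\ker\Lambda_x .
\]
By the inverse function theorem, $t=t(\theta'-\theta)$ and $y$ are analytic coordinates near $\theta$, and $\partial_t\theta'=\phi$ at the origin. Since $DF\phi=0$, differentiating \eqref{eq:GF} twice gives
\[
\partial_tv(0,0)=0,\qquad \partial_t^2v(0,0)=\Lambda_x\big(D^2F(\phi,\phi)\big)=-D^3\cW(x,x,x)\ne0 .
\]
Suppose that the last quantity is positive, the other case being identical. For small $t_0>0$ and all sufficiently small $y$, the function $v(\cdot,y)$ is strictly convex on $[-t_0,t_0]$, and $v(0,y)<\min_\pm v(\pm t_0,y)$. Every value strictly between these two numbers is taken at two points $t_1<0<t_2$. This gives the open set. The corresponding pairs $\theta_1\ne\theta_2$ are regular and have the same $G$, so their self-energies differ by \eqref{eq:dyson}.

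By \eqref{eq:dPhi} and \eqref{eq:GF},
\[
\partial_t\Phi=-p\,\partial_tv,\qquad p=\sum_n\Tr[G_n\Sigma_nG_n\ul\zeta_n].
\]
At the origin $\partial_tG_n=0$ and $\partial_t\Sigma_n=-x_n$, so $\partial_tp=-1$. We may therefore assume that $\partial_tp<0$ throughout. Integration by parts gives
\[
\Phi[\theta_2]-\Phi[\theta_1]=\int_{t_1}^{t_2}\big(v(t,y)-v(t_1,y)\big)\,\partial_tp\ud t>0 . \qedhere
\]
\end{proof}

\subsection{Global existence at high temperature}\label{sec:highT}

\begin{thm}\label{thm:highT}
There is $c_m>0$ such that, if $\beta\|\hat U\|\le c_m$, the Green's function determines $\theta$ among all physical pairs. Thus $\Sigma$ and $\Phi$ are functions of $G$ on the entire physical domain.
\end{thm}

\begin{proof}
Fix a physical $\theta$ and replace $\ul\theta$ by $\ul\theta+x$, with $x$ complex and $\|x\|\le\frac12$. Since $|G^0_n|\le1/\omega_n$ and $\sum_n\omega_n^{-2}=\beta^2/8$, this changes $G^0$ by at most $\beta$ in $\ell^1$. For small $c_m$, Lemma \ref{lem:bare}(i) and Cauchy's estimate give $|M_n|\le C\|\hat U\|$. Hence $\Sigma_n=(I-M_nG^0_n)^{-1}M_n$ is analytic in $x$, and $\|\Sigma\|_{\cY}\le C\beta\|\hat U\|$. A second application of Cauchy's estimate gives $\|D\Sigma\|_{\cY\to\cY}\le\frac12$ at every physical point. The physical domain is convex, so $\ul\theta\mapsto\ul\theta+\Sigma$ is injective on it.
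\end{proof}

\section{Nonexistence for the Anderson model}\label{sec:AIM}

\begin{thm}[Nonexistence]\label{thm:main}
Let $\beta|U|>2\pi/\sqrt3$. There are regular even densities $\rho_1\ne\rho_2$ for which the Anderson models \eqref{eq:AIM} satisfy
\[
G[\rho_1](s)=G[\rho_2](s)\ \text{ for all } \Re s>0,\qquad \Sigma[\rho_1]\ne\Sigma[\rho_2],\qquad \Phi[\rho_1]\ne\Phi[\rho_2].
\]
Moreover, for some $a>0$, the values $F(\rho_1)=F(\rho_2)$ of such pairs fill a nonempty open subset of $\cX_a^{\rm sym}$.
\end{thm}

By Proposition \ref{prop:fold}, it is enough to find one regular bath with a nondegenerate vertex divergence. In section \ref{sec:atom} we exhibit such a divergence for the Hubbard atom, which is not regular. In section \ref{sec:rescale} we transfer it to a regular bath at the prescribed $\beta$ and $U$. All sequences in this section are scalar, and we write $d_n=\Delta(\omega_n)$.

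\subsection{The Hubbard atom}\label{sec:atom}

\begin{lem}\label{lem:atom}
Let $\rho=0$ and $\kappa=|U|/2$. Then
\[
\chi(x,x)=4\sum_{n\ge0}\frac{3\kappa^2-\omega_n^2}{(\omega_n^2+\kappa^2)^2}\,x_n^2 .
\]
If $3\kappa^2=\omega_0^2$, that is, if $\beta|U|=2\pi/\sqrt3$, then $D^3\cW(e_0,e_0,e_0)\le-3/\omega_0^3$, where $e_0=(1,0,0,\dots)$.
\end{lem}

The formula for $\chi$ is known \cite{S16,Thunstrom}. We derive it, together with the bound on the third derivative, in Appendix \ref{app:lemmas}.

\subsection{Rescaling the interaction with a bath}\label{sec:rescale}

A bath that lies far from the Fermi level renormalizes the weight of the impurity and thereby weakens the interaction. For $\mu,E>0$, consider the regular density
\[
\rho_{\mu,E}(\ep)=\frac{\mu E^2}{2\pi}\sum_\pm\frac{E^{-1}}{(\ep\pm E)^2+E^{-2}},\qquad d_n=\frac{\mu E^2(\omega_n+E^{-1})}{(\omega_n+E^{-1})^2+E^2}.
\]
As $E\to\infty$ we have $d_n\to\mu\omega_n$. By dominated convergence, the bare propagator $g_n=(\omega_n+d_n)^{-1}$ then satisfies
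\begin{equation}\label{eq:glimit}
g\longrightarrow g^{\rm at}/(1+\mu)\quad\text{in }\ell^2,\qquad g^{\rm at}_n=1/\omega_n,
\end{equation}
locally uniformly in $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each of the four Majorana operators occurs once in $\hat U$. Therefore the expansion of Lemma \ref{lem:bare} reads
\begin{equation}\label{eq:Xi}
\Xi_U(g)=\sum_{k\text{ even}}U^k\int_{0<\tau_1<\dots<\tau_k<\beta}\Big(\Pf\big[C_g(\tau_j-\tau_i)\big]_{i<j}\Big)^4\ud\tau,\qquad C_g(\tau)=\frac2\beta\sum_ng_n\sin\omega_n\tau .
\end{equation}
In particular, $\Xi_U(g)\ge1$ for real $g$, and $\Xi_U(rg)=\Xi_{r^2U}(g)$.

Use the coordinates $\xi_n=g_nx_n$. For each fixed bath they identify the scalar sequences in $\cY$ with $\ell^2$. Up to an affine function, $\cW(d+x)$ equals
\[
\Psi_{g,U}(\xi)=4\sum_n\big(\log(1+\xi_n)-\xi_n\big)+\log\Xi_U\Big(\frac g{1+\xi}\Big).
\]
For complex $\xi$ with $\|\xi\|_2\le\frac12$, the sequence $g/(1+\xi)$ differs from $g$ by at most $\beta$ in $\ell^1$. Hence Lemma \ref{lem:bare}(i) dominates the series \eqref{eq:Xi} uniformly in $\xi$, $\mu$, and $E$. The kernels $C_{g/(1+\xi)}$ are uniformly bounded, and by \eqref{eq:glimit} they converge in $L^2(0,\beta)$, uniformly in $\xi$. So each term of the series converges uniformly, and so does the sum. Since $\Xi_U(g)\ge1$, the logarithm is defined on a ball whose radius does not depend on $\mu$ or $E$. On this ball,
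\[
\Psi_{g,U}\longrightarrow\Psi_{g^{\rm at},\,U/(1+\mu)^2}\qquad(E\to\infty),
\]
uniformly in $\xi$ and locally uniformly in $\mu$. By Cauchy's estimates, the second and third derivatives at $\xi=0$ converge in norm. The same argument shows that they are continuous in $\mu$.

Because $\beta|U|>2\pi/\sqrt3$, there is $\mu_*>0$ with $\beta|U|/(1+\mu_*)^2=2\pi/\sqrt3$. By Lemma \ref{lem:atom}, the limiting Hessian is diagonal, with entries
\[
\frac{4\omega_n^2(3\kappa^2-\omega_n^2)}{(\omega_n^2+\kappa^2)^2},\qquad \kappa=\frac{|U|}{2(1+\mu)^2}.
\]
For $\mu$ near $\mu_*$, the entries with $n\ge1$ are negative and bounded away from zero. The entry with $n=0$ changes sign at $\mu_*$. For large $E$, the Hessian of $\Psi_{g,U}$ therefore has a simple isolated top eigenvalue, which is continuous in $\mu$ and vanishes at some $\mu_E$, with $\mu_E\to\mu_*$. Its normalized eigenvector $\xi_E$ can be chosen to converge to $e_0$. By the second part of Lemma \ref{lem:atom}, $D^3\Psi_{g,U}(\xi_E,\xi_E,\xi_E)\ne0$ for large $E$. Fix such an $E$ and apply Proposition \ref{prop:fold} to $\rho_{\mu_E,E}$.
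\end{proof}

\begin{cor}[Finite baths]\label{cor:finite}
Let $\beta|U|>2\pi/\sqrt3$. No map $G\mapsto\Sigma$ that is defined on all physical Green's functions, and is continuous for pointwise convergence at the Matsubara frequencies, gives the correct self-energy for all Anderson models with finitely many bath orbitals.
\end{cor}

\begin{proof}
Approximate $\rho_1$ and $\rho_2$ weakly by even measures with finitely many atoms. The corresponding sequences $d$ converge in $\cY$, so $G_n$ and $\Sigma_n$ converge by Lemma \ref{lem:bare}. The two sequences of Green's functions have the same limit, while the two sequences of self-energies do not.
\end{proof}

\begin{rem}
For fermions, as for Gibbs measures, the self-energy of an impurity problem is supported on the impurity block \cite{LL2}. The projection rule of \cite{LL} says more for Gibbs measures: this block is a function of the impurity block of $G$. Theorem \ref{thm:main} shows that the stronger statement is false for fermions.
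\end{rem}

\section{Proof of the compactness of the self-energy}\label{sec:proof}

In this section we prove Proposition \ref{prop:compact}. We must show that if the bath correlations decay like $e^{-at}$, with $a$ small, then the self-energy decays strictly faster, however strong the coupling. Section \ref{sec:setup} shows that the model has no persistent oscillations. In section \ref{sec:decay} we represent the dynamics by a quasi-compact semigroup and deduce exponential decay. Section \ref{sec:zeros} shows that $G$ is invertible at real frequencies. In section \ref{sec:sigma} we identify the self-energy with the dynamics modulo linear fields, which decays faster than the bath.

Several of the tools are borrowed. The complex translation is that of Jak\v si\'c and Pillet \cite{JP}, who used it at small coupling, and the resulting representation is akin to the hierarchical equations of motion \cite{JZY}. The arguments of sections \ref{sec:setup} and \ref{sec:zeros} use the idea of asymptotic fields \cite{HK}. The splitting of Fock space in section \ref{sec:decay} follows proofs of HVZ theorems \cite{DG}. Formula \eqref{eq:sigma} is a form of Mori's projection formula \cite{Mori}; compare \cite{Kugler}.

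\subsection{Proof setup}\label{sec:setup}

Fix a regular $\theta\in\cX_{a_0}$, with $a_0<\pi/\beta$. Let $\fP\subset\fA$ be the algebra of polynomials in the $\gamma_j$ and $b_j(t)$. We write $[\,\cdot\,,\cdot\,\}$ for the graded commutator. We regard $\gamma$, $b$, and $J$ as row vectors, where $J_k=i[\gamma_k,\hat U]$.

For $q\in L^2(\rho)$, define $b(q)$ by linearity and continuity from $b(e^{it\ep}e_j)=b_j(t)$, and put
\[
\hat q(r)=\int e^{-ir\ep}\rho(\ep)q(\ep)\ud\ep,\qquad\text{so that}\quad \hat q_j(r)=\{b_j(r),b(q)\}.
\]
Call $q$ a \emph{test function} if $\rho q\in C_c^\infty(\R;\C^m)$. Since $\rho$ is invertible, a bounded function on $\R$ that integrates to zero against every such $\hat q$ vanishes almost everywhere. The equations of motion are
\begin{equation}\label{eq:eom}
\delta\gamma=-\gamma h-b-J,\qquad \delta b(q)=b(i\ep q)+\gamma\hat q(0).
\end{equation}
The second gives $b(q)=\alpha_t\,b(e^{-it\ep}q)-\int_0^t\alpha_r(\gamma\hat q(r))\ud r$ for all $q\in L^2(\rho)$ and $t\in\R$. Hence
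\begin{equation}\label{eq:comm}
[b(q),\alpha_tX\}=\alpha_t[b(e^{-it\ep}q),X\}-\int_0^t\alpha_r[\gamma\hat q(r),\alpha_{t-r}X\}\ud r .
\end{equation}

Let $\fM$ be the von Neumann algebra generated by $\fA$ in the representation of $\varphi_0$. The states $\varphi_0$ and $\varphi$ are given by vectors $\Omega_0$ and $\Omega$, both cyclic and separating for $\fM$ (Fact \ref{fact:araki}). For $\Re s>0$ put $R(s)=(s-\delta)^{-1}=\int_0^\infty e^{-st}\alpha_t\ud t$.

\begin{lem}\label{lem:ergodic}
Let $X\in\fA$ and $\lambda\in\R$. As $\eta\downarrow0$, the operator $\eta R(\eta+i\lambda)X$ converges weakly to $\varphi(X)1$ if $\lambda=0$, and to $0$ otherwise.
\end{lem}

\begin{proof}
The family is bounded, and each weak cluster point $X_0\in\fM$ satisfies $\alpha_tX_0=e^{i\lambda t}X_0$. Since $\varphi$ is invariant, it suffices to show that such an $X_0$ is a scalar. We may assume that it is even or odd.

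The representation space is the Fock space of Wick polynomials for $\varphi_0$, with vacuum $\Omega_0$. If $\psi$ is some $\gamma_j$, or $b(q)$ for a test function $q$, then $X\Omega_0\mapsto[\psi,X\}\Omega_0$ is a bounded annihilation operator on this space. This holds for polynomials by Wick's theorem, and it extends to $X\in\fM$ by Kaplansky's density theorem. For $\psi=b(e^{-it\ep}q)$ these annihilation operators tend strongly to zero as $|t|\to\infty$, by the Riemann-Lebesgue lemma. So the bounded family $[b(e^{-it\ep}q),X_0\}$ tends to zero on $\Omega_0$, hence strongly, and in particular on $\Omega$. Letting $t\to\pm\infty$ in \eqref{eq:comm}, we obtain for both signs
\[
[b(q),X_0\}\Omega=-\int_0^{\pm\infty}e^{-i\lambda r}\alpha_r[\gamma\hat q(r),X_0\}\,\Omega\ud r .
\]
The integral over the whole line therefore vanishes for every test function, and so $[\gamma_j,X_0\}=0$ for all $j$. The same formula then gives $[b(q),X_0\}=0$. Thus $X_0\Omega_0$ is killed by all annihilation operators, and $X_0$ is a scalar.
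\end{proof}

\subsection{Complex translation and decay}\label{sec:decay}

Let $0<a<a_0$. Put $\mathfrak k=L^2(\R,(1+\ep^2)^{-1}\mathrm d\ep;\C^m)$, and let $\cK=\cF(\C^m\oplus\mathfrak k)$ be the antisymmetric Fock space. Associate one-particle vectors with the fields by
\[
\gamma_j\mapsto e_j\in\C^m,\qquad b_j(t)\mapsto e^{it(\ep+ia)}e_j\in\mathfrak k,
\]
and send each Wick monomial for $\varphi_0$ to the wedge product of the corresponding vectors. This identifies $\fP$ with a dense subspace of $\cK$. The identity operator $1$ becomes the vacuum, and $\varphi_0$ becomes the vacuum component. Let $Q$ be the orthogonal projection onto degrees at least two, and put $\cK_{\le1}=\ker Q$.

Move the contour in \eqref{eq:cov} to $\R+ia$. This shows that the contraction with $b_j(t')$ from the left is the functional
\begin{equation}\label{eq:contraction}
q\mapsto\int e^{-it'(\ep+ia)}\,e_j^T(f\rho)(\ep+ia)\,q(\ep)\ud\ep
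\end{equation}
on $\mathfrak k$. The contraction from the right has $1-f$ in place of $f$. Both are bounded on $\mathfrak k$, and they are bounded linear functions of $\theta\in\cX_a$. By Wick's theorem, left multiplication by a field is the sum of a creation operator and an annihilation operator on $\cK$. Right multiplication is such a sum composed with the parity operator. Fermionic creation operators are bounded, so left and right multiplication by any element of $\fP$ extend to bounded operators on $\cK$. We continue to write them as products.

The matrix $(f\rho)(\ep+ia)$ is invertible for almost every $\ep$, because its determinant is holomorphic and not identically zero. So the functionals \eqref{eq:contraction} separate the points of $\mathfrak k$. Consequently the functionals $\varphi_0(Y\,\cdot\,)$, with $Y$ a Wick monomial, separate the points of $\cK$. Those for which $Y$ has degree at least two vanish on $\cK_{\le1}$ and separate the points of $Q\cK$.

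For $t\ge0$, the free dynamics acts on $\cK$ as $T^0_t=\Gamma_te^{-atN}$. Here $N$ counts the particles in $\mathfrak k$, and $\Gamma_t$ is the unitary second quantization of $I\oplus e^{it\ep}$. The operator $B=i[W,\cdot\,]$ is a polynomial in finitely many creation and annihilation operators, since the parity operators cancel for even $W$. It is affine in $\theta$, and $B1=0$. Let $T_t$ be the semigroup whose generator $\cL$ is that of $T^0_t$ plus $B$. The Dyson series of $T_t$ and of $\alpha_t$ agree term by term on $\fP$, and they converge in $\cK$ and in $\fA$ respectively. Therefore
\begin{equation}\label{eq:rep}
\varphi_0\big(Y\alpha_t(X)Y'\big)=\varphi_0\big(Y(T_tX)Y'\big),\qquad X,Y,Y'\in\fP,\quad t\ge0,
\end{equation}
and likewise for iterated expressions such as $\alpha_t(Y\alpha_r(X))$. We also write $R(s)$ for the resolvent of $\cL$. Negative times are treated in the same way, using the line $\R-ia$.

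\begin{prop}\label{prop:decay}
The state $\varphi$ extends to a bounded functional on $\cK$. There are $C$ and $\nu\in(0,a]$ such that, for $t\ge0$,
\[
\|T_t-1\otimes\varphi\|\le Ce^{-\nu t},\qquad \|QT_t\|_\ess\le Ce^{-(a+\nu)t}.
\]
Here $1\otimes\varphi$ is the map $X\mapsto\varphi(X)1$, and $\|\cdot\|_\ess$ is the distance to the compact operators.
\end{prop}

\begin{proof}
Fix $t$. The operator $P=\Gamma_{-t}T_t$ is the propagator over $[0,t]$ for the generator $-aN+\Gamma_{-r}B\Gamma_r$. The one-particle vectors that occur in $\Gamma_{-r}B\Gamma_r$ for $0\le r\le t$ form a compact set. Replace them by their projections on a finite-dimensional subspace $V\supset\C^m$, and call the resulting propagator $P_V$. By the Dyson series, $\|P_V-P\|$ can be made arbitrarily small. With respect to $\cK=\cF(V)\otimes\cF(V^\perp)$ we have
\[
P_V=P_V'\otimes e^{-atN},
\]
where $P_V'$ is the restriction of $P_V$ to the finite-dimensional space $\cF(V)$.

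The sector with no particle in $V^\perp$ contributes an operator of finite rank. On its complement the norm is at most $e^{-at}\|P_V\|$. On the sector with exactly one particle in $V^\perp$, the projection $Q$ acts as $Q'\otimes I$, where $Q'$ projects off the vacuum. Both $Q$ and $Q'$ commute with $\Gamma_t$. Letting $V$ increase, we obtain
\begin{equation}\label{eq:hvz}
\|T_t\|_\ess\le e^{-at}\|T_t\|,\qquad \|QT_t\|_\ess\le e^{-at}\|Q'T_t\|+e^{-2at}\|T_t\| .
\end{equation}

Let $w$ be the growth bound of $T_t$. We have $w\ge0$, since $T_t1=1$. By \eqref{eq:hvz} the essential growth bound is at most $w-a$. By Fact \ref{fact:semigroup}, $R(s)$ is meromorphic for $\Re s>w-a$ and has a pole on the line $\Re s=w$. Every pole is visible in some matrix element $\varphi_0(YR(s)X)$ with $X,Y\in\fP$. By \eqref{eq:rep}, these matrix elements are Laplace transforms of bounded functions. Hence $w=0$, and the poles on the imaginary axis are simple. By Lemma \ref{lem:ergodic}, the only such pole is $s=0$, and its residue is $1\otimes\varphi$. Fact \ref{fact:semigroup} now gives the first estimate. It implies $\|Q'T_t\|\le Ce^{-\nu t}$, and the second estimate follows from \eqref{eq:hvz}.
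\end{proof}

\subsection{Absence of zeros at real frequencies}\label{sec:zeros}

Since $\varphi(\gamma_j)=0$, Proposition \ref{prop:decay} shows that $G$ is holomorphic for $\Re s>-\nu$. In particular $A$ has a real-analytic density, namely $(G(i\ep)+G(i\ep)^*)/2\pi$. A zero of $G$ on the imaginary axis would produce a pole of the self-energy there. This does happen for the Hubbard atom, but a regular bath prevents it.

\begin{lem}\label{lem:zeros}
The matrix $G(i\lambda)$ is invertible for every $\lambda\in\R$.
\end{lem}

\begin{proof}
Suppose that $G(i\lambda)u=0$ with $u\ne0$. The nonnegative analytic function $u^*A(\ep)u$ vanishes at $\lambda$, so it is $O((\ep-\lambda)^2)$. Put $c=\gamma u$ and
\[
\psi^\pm_\eta=\int_{\pm t>0}e^{-\eta|t|-i\lambda t}\alpha_t(c)\ud t,\qquad \psi_\eta=\psi^+_\eta+\psi^-_\eta .
\]
With $\|X\|_\varphi^2=\varphi(\{X^*,X\})$ we have
\[
\|\psi^\pm_\eta\|_\varphi^2=\int\frac{u^*A(\ep)u}{\eta^2+(\ep-\lambda)^2}\ud\ep=O(1),\qquad \|\psi_\eta\|_\varphi^2=\int\frac{4\eta^2\,u^*A(\ep)u}{(\eta^2+(\ep-\lambda)^2)^2}\ud\ep\to0
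\]
as $\eta\downarrow0$. All limits below are taken in this sense.

\emph{Step 1: passage from $\varphi$ to $\varphi_0$.} For $t,r\ge0$, Proposition \ref{prop:decay} gives
\[
\varphi_0\big(\alpha_t(c^*\alpha_rc)\big)-\varphi(c^*\alpha_rc)=O(e^{-\nu(t+r)}),
\]
and there is a similar bound for negative times. Hence $\|\psi^\pm_\eta\Omega_0\|^2=\|\psi^\pm_\eta\Omega\|^2+O(1)$ is bounded. For $X'$ in the commutant of $\fM$ we have $\langle X'\Omega,\psi_\eta\Omega_0\rangle=\langle X'\psi_\eta^*\Omega,\Omega_0\rangle\to0$. The vectors $X'\Omega$ are dense, so
\begin{equation}\label{eq:weaknull}
\varphi_0(X\psi_\eta)\to0\qquad\text{for all }X\in\fA .
\end{equation}

\emph{Step 2: separation of past and future.} For odd $X\in\fA$, Wick's theorem gives
\begin{equation}\label{eq:wick}
\varphi_0(b(q)X)=\varphi_0(\{b((1-f)q),X\}),\qquad \varphi_0(Xb(q))=\varphi_0(\{b(fq),X\}).
\end{equation}
Let $Y$ be an even impurity operator. It commutes with the bath fields. By \eqref{eq:weaknull} and \eqref{eq:wick}, $\varphi_0(Y\{b(q),\psi_\eta\})\to0$ for every test function $q$.

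By Proposition \ref{prop:decay}, the vector $\int_0^\infty e^{-\eta t-i\lambda t}T_tc\ud t$ converges in $\cK$, and $T_r$ is bounded uniformly in $r$. The same holds for negative times. So the limits
\[
k^\pm_j(r)=\lim\varphi_0\big(Y\alpha_r\{\gamma_j,\psi^\pm_\eta\}\big),\qquad \pm r\ge0,
\]
exist uniformly in $r$ and are bounded and continuous. Apply \eqref{eq:comm} with $X=c$, for which the first term on the right vanishes. Whenever $\hat q\in L^1$, this gives
\begin{equation}\label{eq:kernel}
\lim\varphi_0\big(Y\{b(q),\psi^\pm_\eta\}\big)=\mp\int_{\pm r>0}e^{-i\lambda r}\sum_j\hat q_j(r)k^\pm_j(r)\ud r .
\end{equation}
The sum of these two expressions vanishes for every test function. The two kernels live on opposite half-lines, so $k^+=0$.

\emph{Step 3: contradiction.} Impurity operators are fixed by $\alpha^0_t$, so they can be moved cyclically under $\varphi_0$. Thus $k^+_j(0)=0$ says that $\varphi_0(\{Y,\gamma_j\}\psi^+_\eta)\to0$. The operators $\{Y,\gamma_j\}$ span all odd impurity operators, and therefore
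\begin{equation}\label{eq:null1}
\varphi_0(Y'\psi^+_\eta)\to0\qquad\text{for every odd impurity operator }Y'.
\end{equation}
Next take $q=fe_j$ and $q=(1-f)e_j$ in \eqref{eq:kernel}. For these choices $\hat q$ decays exponentially. By \eqref{eq:wick},
\begin{equation}\label{eq:null2}
\varphi_0(b_jY\psi^+_\eta)\to0,\qquad \varphi_0(Y\psi^+_\eta b_j)\to0 .
\end{equation}
Now apply $\varphi_0(c^*\,\cdot\,)$ to the identity $c=(\eta+i\lambda-\delta)\psi^+_\eta$. The free part of $\delta$ contributes nothing, by invariance of $\varphi_0$ and $c$. The term $\eta+i\lambda$ and the impurity part of $W$ give terms of the form \eqref{eq:null1}. The coupling gives terms of the form \eqref{eq:null2}. Hence $\varphi_0(c^*c)=0$, which contradicts $\varphi_0(c^*c)=|u|^2/2$.
\end{proof}

\subsection{The self-energy as a quotient dynamics}\label{sec:sigma}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
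\emph{Step 1: a formula for $\Sigma$.} Define column vectors of bounded functionals $\ell,\ell'$ on $\cK$, a matrix $\Sigma_\infty$, and a row vector $J'$ by
\[
\ell_j=\varphi(\{\gamma_j,\cdot\,\}),\qquad \Sigma_\infty=\ell J,\qquad J'=J-\gamma\Sigma_\infty,\qquad \ell'_j=\varphi(\{J'_j,\cdot\,\}).
\]
The matrix $\Sigma_\infty$ is real, and it is antisymmetric by the Jacobi identity. We have $\ell\gamma=I$, $\ell J'=0$, and $\ell R\gamma=G$. Moreover $\ell$ annihilates $1$ and the bath fields, while $\ell'$ annihilates all of $\cK_{\le1}$.

Let $s$ be large and real. Put $K=s+h+\Sigma_\infty+\Delta(s)$ and $b^\pm=\int_0^\infty e^{-st}b(\pm t)\ud t$. From \eqref{eq:eom},
\[
(s-\delta)(\gamma-b^+)=\gamma K+J',\qquad (s+\delta)(\gamma+b^-)=\gamma K^T-J' .
\]
Apply $R$ to the first identity. Pair the second with $R\gamma$ in the bilinear form $\varphi(\{\cdot\,,\cdot\})$, for which $\delta$ is antisymmetric. This yields
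\begin{equation}\label{eq:twoid}
RJ'=\gamma-b^+-R\gamma K,\qquad KG=I+\ell'R\gamma .
\end{equation}
In particular $I-\ell RJ'=GK$.

Let $\hat\cL=\cL+J'\ell$, with semigroup $\hat T_t$ and resolvent $\hat R$. The added term cancels $J'$ in \eqref{eq:eom}, so $\hat T_t$ leaves $\cK_{\le1}$ invariant. Hence $S_t=Q\hat T_tQ$ is a semigroup on $Q\cK$, and $Q\hat T_t=S_tQ$. We have $\hat R=R+RJ'(I-\ell RJ')^{-1}\ell R$. So by \eqref{eq:twoid}, every bounded functional $\Lambda$ that vanishes on $\cK_{\le1}$ satisfies
\begin{equation}\label{eq:krein}
\Lambda\hat RX=\Lambda RX-(\Lambda R\gamma)\,G^{-1}(\ell RX).
\end{equation}
For $\Lambda=\ell'$ and $X=J'$, the right-hand side equals $-(\ell'R\gamma)G^{-1}=G^{-1}-K$, again by \eqref{eq:twoid}. Therefore
\begin{equation}\label{eq:sigma}
\Sigma(s)=\Sigma_\infty+\int_0^\infty e^{-st}\sigma(t)\ud t,\qquad \sigma(t)=\ell'S_tQJ' .
\end{equation}

\emph{Step 2: for small $a$, the growth bound of $S_t$ is less than $-a$.} Take $X\in\fP$ and $\Lambda=\varphi_0(Y\,\cdot\,)$, with $Y$ a Wick monomial of degree at least two. By \eqref{eq:rep}, each factor on the right of \eqref{eq:krein} is the Laplace transform of a correlation function of $\alpha_t$. These factors do not depend on $a$. Apply Proposition \ref{prop:decay} once, with the value $a_0/2$, and call the resulting rate $\nu_1$. Since $\Lambda1=0$ and $\ell1=0$, the functions $\Lambda RX$, $\Lambda R\gamma$, $\ell RX$, and $G$ are holomorphic for $\Re s>-\nu_1$.

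In the half-plane $\Re s\ge-\nu_1/2$, the matrix $sG(s)-I=\ell R(s)\delta\gamma$ tends to zero at infinity. So $\det G$ has finitely many zeros there. By Lemma \ref{lem:zeros} and positivity, none has $\Re s\ge0$. Hence there is $\nu_2\in(0,a_0)$, independent of $a$, $X$, and $Y$, such that \eqref{eq:krein} is holomorphic for $\Re s>-\nu_2$.

Now fix any $a<\nu_2$. Since $\hat\cL-\cL$ has finite rank, Duhamel's formula shows that $\hat T_t-T_t$ is compact. By Proposition \ref{prop:decay}, the essential growth bound of $S_t$ is less than $-a$. A pole of its resolvent with $\Re s\ge-a$ would be visible in one of the matrix elements \eqref{eq:krein}, which is impossible. By Fact \ref{fact:semigroup}, the growth bound of $S_t$ is less than $-a$.

\emph{Step 3: dependence on the data.} Let the data vary near $\theta$ in $\cX_a$. The space $\cK$ and the semigroup $T^0_t$ stay fixed, while $B$ changes by a small bounded operator. Hence $T_1$ depends analytically on the data in norm. At $\theta$, its eigenvalue $1$ is simple and the rest of its spectrum lies in a disc of radius less than one. This persists nearby, because $T_11=1$ for all data. So $T_t$ converges to $1\otimes\tilde\varphi$, where the functional $\tilde\varphi$ is analytic in the data. By Lemma \ref{lem:ergodic} and \eqref{eq:rep}, $\tilde\varphi$ is the equilibrium state of the perturbed model.

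It follows that Step 1 applies to all nearby data, and that $\ell$, $\ell'$, $\Sigma_\infty$, $J'$, and the bounded part of $\hat\cL$ are analytic. By Step 2 and the Dyson series, there are $a'>a$ and a neighborhood of $\theta$ on which
\[
\|S_t\|\le Ce^{-a't},
\]
and on which $(e^{a't}S_t)_{t\ge0}$ is analytic in the supremum norm.

\emph{Step 4: regularity and compactness.} The vector $J'$ is an impurity operator, so $\hat\cL J'=BJ'$. Invariance of $\varphi$ gives $\ell'_j\cL=-\varphi(\{i[W,J'_j],\cdot\,\})$. Thus $\ell'\hat\cL$ extends to a bounded functional $\ell''$, which is analytic in the data and vanishes on $\cK_{\le1}$. Consequently $\sigma$ is twice continuously differentiable on $[0,\infty)$, with
\[
\sigma''(t)=\ell''S_tQBJ' .
\]
The vectors $QJ'$ and $QBJ'$ stay in a bounded subset of a fixed finite-dimensional space. For any vector $X\in Q\cK$ and $0\le r\le1$, Duhamel's formula gives $\|S_rX-X\|\le\|T^0_rX-X\|+Cr\|X\|$. So the functions $\sigma$ and $\sigma''$ are equicontinuous and $O(e^{-a't})$, uniformly in the data. By the Arzel\`a-Ascoli theorem they stay in a compact subset of $L^1([0,\infty),e^{at}\mathrm dt)$. They are also analytic in the data with values in this space.

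The function $\sigma$ is real, because $\Sigma(s)$ is real for real $s$. The matrix $\sigma_{jk}(0)=\varphi(\{J'_j,J'_k\})$ is symmetric, and $\sigma'_{jk}(0)=\varphi(\{J'_j,\delta J'_k\})$ is antisymmetric. Hence the extension $\sigma(-t)=\sigma(t)^T$ is $C^1$ on $\R$. Define
\[
\rho_\Sigma(\ep)=\frac1{2\pi}\int_\R e^{-it\ep}\sigma(t)\ud t,\qquad\text{so that}\quad \ep^2\rho_\Sigma(\ep)=-\frac1{2\pi}\int_\R e^{-it\ep}\sigma''(t)\ud t .
\]
These formulas show that $(\Sigma_\infty,\rho_\Sigma)$ belongs to $\cX_a$, with the norm of $\rho_\Sigma$ controlled by the weighted $L^1$ norms of $\sigma$ and $\sigma''$. Analyticity and compactness follow, and \eqref{eq:sigma} becomes the claimed representation of $\Sigma$.
\end{proof}

\appendix

\section{Results from operator theory}\label{app:facts}

\begin{fact}[{Araki; see \cite[section 5.4.1]{BR}}]\label{fact:araki}
Let $\varphi_0$ be a $\beta$-KMS state for $\alpha^0_t$, with cyclic vector $\Omega_0$ and Liouvillean $L_0$, and let $W$ be a self-adjoint element of the algebra. Then $\tilde\Omega=e^{-\beta(L_0+W)/2}\Omega_0$ exists and is cyclic and separating for the generated von Neumann algebra, to which the perturbed dynamics extends. With $Z=\|\tilde\Omega\|^2$, the vector $\Omega=Z^{-1/2}\tilde\Omega$ defines a $\beta$-KMS state for the perturbed dynamics. The quantity $Z$ and the perturbed expectations are given by convergent Dyson expansions in $W$. In any KMS state, the expectation of a product of operators at ordered imaginary times in $[0,\beta]$ is bounded by the product of their norms.
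\end{fact}

\begin{fact}[{\cite[Corollary IV.2.11 and Theorem V.3.1]{EN}}]\label{fact:semigroup}
Let $S_t$ be a strongly continuous semigroup, and let $w>\lim_{t\to\infty}t^{-1}\log\|S_t\|_\ess$. The spectrum of the generator in $\Re s\ge w$ consists of finitely many poles of the resolvent, each of finite algebraic multiplicity. On the complementary spectral subspace, the growth bound of $S_t$ is less than $w$.
\end{fact}

The leading Laurent coefficient at a pole is a nonzero bounded operator. So the pole is visible in some matrix element between any given dense set of vectors and any given separating set of functionals.

\section{Proof of lemmas}\label{app:lemmas}

\subsection{Lemma \ref{lem:bare}}

\begin{proof}
Let $C(\tau)$ be the imaginary-time two-point function of the $\gamma_j$ when $\hat U=0$. Its Fourier coefficients at $\omega_n$ and $-\omega_n$ are $-iG^0_n$ and $i(G^0_n)^T$. The product of determinants in (i) is the Gaussian partition function. Expanding in $\hat U$ and applying Wick's theorem gives the factor $\Xi$. Its term of order $k$ is an integral over $k$ ordered times in $[0,\beta]$. The integrand is a sum of at most $2^{mk}$ Pfaffians built from $C$, each of order at most $mk$ and multiplied by $k$ coefficients of $\hat U$.

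Every principal sub-Pfaffian is a time-ordered thermal expectation of a product of $\gamma_j$, so its modulus is at most one by Fact \ref{fact:araki}. Replacing $G^0$ by $G^0+y$ adds to $C$ an absolutely convergent Fourier series. Its values are inner products of vectors of squared norm at most $r=C_m\|y\|_1/\beta$. By the Gram-Hadamard inequality, a Pfaffian of order $p$ built from this addition is at most $r^{p/2}$. The Pfaffian of a sum of two matrices is a signed sum of products of complementary sub-Pfaffians. So a Pfaffian of order $p$ built from the sum is at most $(1+\sqrt r)^p$. This proves (i).

For (ii), replace $\ul\theta$ by $\ul\theta+x$ with $\|x\|\le\frac12$. The change of $G^0_n$ is at most $2|x_n|/\omega_n^2$, so it is analytic in $x$ with values in $\ell^1$. Since $\Xi(G^0)>0$, the function $\log\Xi$ is analytic near $x=0$. The remaining change of $\cW$ is
\[
\sum_n\big(\log\det(I+G^0_nx_n)-\Tr x_n/\omega_n\big).
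\]
This is analytic as well, because $\omega_nG^0_n-I=O(1/n)$. The gradient of $\cW$ is therefore $G^0_n-G^0_nM_nG^0_n-\omega_n^{-1}$. Finally, differentiating a Pfaffian with respect to $C$ removes one contraction. Hence $G^0_n-G^0_nM_nG^0_n$ is the Wick expansion of the two-point function $G_n$.
\end{proof}

\subsection{Lemma \ref{lem:atom}}

\begin{proof}
We use the expansion in the hybridization \cite{Gull}. The imaginary-time two-point function of each bath field is $D(\tau)=\frac2\beta\sum_nd_n\sin\omega_n\tau$, and $D(\beta-\tau)=D(\tau)$. The atom has energies $\pm U/4$ according to its parity, and each factor $ib_j\gamma_j$ flips the parity. Hence
\begin{equation}\label{eq:hyb}
\frac{Z(d)}{Z(0)}=\sum_{k_1,\dots,k_4\ge0}\int w(L)\prod_{j=1}^42^{-k_j}\Pf\big[D(\tau^j_q-\tau^j_p)\big]_{p<q},\qquad w(L)=\frac{\cosh\kappa(\beta/2-L)}{\cosh(\kappa\beta/2)}.
\end{equation}
The integral runs over $0<\tau^j_1<\dots<\tau^j_{2k_j}<\beta$ for each $j$, and $L$ is the total length of the intervals on which the parity is flipped. Note that $0<w\le1$. Bounding each Pfaffian by the sum of its terms shows that the series is entire in $d\in\ell^2$. It equals $Z(d)/Z(0)$ on the convex cone of physical $d$, whose span is dense in $\ell^2$. So it gives the Taylor coefficients of $\cW$ at zero.

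Put $G_n=\omega_n/(\omega_n^2+\kappa^2)$. Since $w''=\kappa^2w$ and $w(0)=w(\beta)=1$, we have $\int_0^\beta w(L)\sin\omega_nL\ud L=2G_n$. The first-order term of \eqref{eq:hyb} is $2\int_0^\beta(\beta-L)w(L)D(L)\ud L=4\sum_nG_nd_n$.

At second order there are four times. Let $t_1,\dots,t_4$ be the consecutive gaps between them on the circle of length $\beta$. Adding the contributions with one and with two values of $j$ gives the integrand
\[
w(t_1+t_3)\big[4D(t_1)D(t_3)+4D(t_2)D(t_4)+2D(t_1+t_2)D(t_2+t_3)\big].
\]
It is cyclically symmetric, so the integral over ordered times is $\beta/4$ times the integral over the simplex $\sum_it_i=\beta$. The second-order term is therefore $\beta^{-1}\sum_{n,n'}d_nd_{n'}(8I_{nn'}+2I'_{nn'})$, where, with $\omega=\omega_n$ and $\omega'=\omega_{n'}$,
\[
I_{nn'}=\int w(t_1+t_3)\sin\omega t_1\,\sin\omega't_3,\qquad I'_{nn'}=\int w(t_1+t_3)\sin\omega(t_1+t_2)\,\sin\omega'(t_2+t_3).
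\]

First integrate at fixed $L=t_1+t_3$. For $I_{nn'}$, the trigonometric factor gives
\[
(\beta-L)\,\frac{\omega\sin\omega'L-\omega'\sin\omega L}{\omega^2-\omega'^2}\quad(n\ne n'),\qquad (\beta-L)\,\frac{\sin\omega L-\omega L\cos\omega L}{2\omega}\quad(n=n').
\]
The symmetry $L\leftrightarrow\beta-L$ removes the cosine term and replaces $\beta-L$ by $\beta/2$. Thus $I_{nn'}=\beta G_nG_{n'}$ for $n\ne n'$, and $I_{nn}=\beta G_n/(2\omega_n)$. For $I'_{nn'}$, put $t_1=L/2+p$ and $t_2=(\beta-L)/2+q$. The trigonometric factor gives
\[
(-1)^{n+n'}\int_{|p|\le L/2}\int_{|q|\le(\beta-L)/2}\cos\omega(q+p)\,\cos\omega'(q-p)\ud q\ud p=\delta_{nn'}\,\frac{\beta\sin\omega L}{2\omega}.
\]
Thus $I'_{nn'}=\delta_{nn'}\beta G_n/\omega_n$. The second-order term of \eqref{eq:hyb} is
\[
8\sum_{n\ne n'}G_nG_{n'}d_nd_{n'}+6\sum_n\frac{G_n}{\omega_n}d_n^2 .
\]
Taking the logarithm cancels the off-diagonal terms and leaves $\sum_n(6G_n/\omega_n-8G_n^2)d_n^2$. This proves the formula for $\chi$.

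Finally, let $3\kappa^2=\omega_0^2$ and $d=re_0$, and write $Z(d)/Z(0)=1+z_1r+z_2r^2+z_3r^3+\cdots$. Then $z_1=4G_0=3/\omega_0$, and $z_2=z_1^2/2$ because $\chi(e_0,e_0)=0$. The matrix $\sin\omega_0(\tau_q-\tau_p)$ has rank at most two, so only terms with all $k_j\le1$ contribute to \eqref{eq:hyb}. For $r>0$ their integrands are nonnegative, since $\sin\omega_0\tau\ge0$ on $[0,\beta]$. Replacing $w$ by $1$ gives $z_3\le4/\omega_0^3$. The coefficient of $r^3$ in $\log Z$ is therefore
\[
z_3-z_1z_2+\tfrac13z_1^3=z_3-\tfrac16z_1^3\le-\frac1{2\omega_0^3},
\]
which is the stated bound.
\end{proof}

\end{document}
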